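\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\sO}{\mathscr O}
\newcommand{\OK}{\sO_K}
\newcommand{\Kbar}{\overline K}
\newcommand{\Obar}{\sO_{\Kbar}}
\newcommand{\Kur}{K^{\mathrm{ur}}}
\newcommand{\fp}{\mathrm f}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
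\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[N\'eron models and $\Crys_1$]{Integral torsion points of N\'eron models
and maximal 1-crystalline submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_K$ be a semistable abelian variety over a $p$-adic field $K$. Gunton,
generalizing a theorem of Kim and Marshall, showed that the $p$-primary part of
the N\'eron component group of $A_K$ is the torsion in $R^1\Crys_1(T_pA_K)$. We
give a short proof, valid for every $p$ and every ramification index. We show
that the maximal 1-crystalline submodule of $A_K[p^m]$ consists of the points
that are integral on the N\'eron model. To do so we apply one elementary
extension lemma twice, first to a Cartier dual and then to the N\'eron model.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect
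residue field $\kappa$ of characteristic $p>0$, and put
$\Gamma_K=\Gal(\Kbar/K)$. Let $A_K$ be an abelian variety over $K$, with
N\'eron model $A$ and geometric component group $\Phi$. For a prime $l\neq p$,
Grothendieck \cite[\S11]{SGA7} recovered $\Phi[l^\infty]$ as the torsion in the
first cohomology group of inertia with coefficients in $T_lA_K$. Kim and
Marshall \cite{KM} found the analogue at $p$. In it, the functor of inertia
invariants is replaced by the functor $\Crys_1$, which extracts the largest
submodule coming from crystalline representations with Hodge--Tate weights in
$[0,1]$. The definitions are recalled in Section~\ref{sec:crys}. Our purpose is
to give a simple proof of the general form of their formula.

\begin{theorem}[Gunton \cite{Gunton}; Kim--Marshall \cite{KM} for $p>2$ and
$K/\Qp$ unramified]\label{thm:main}
If $A_K$ has semistable reduction, there is a canonical isomorphism of
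unramified $\Zp[\Gamma_K]$-modules
\[
  \Phi[p^\infty]\simeq\bigl(R^1\Crys_1(T_pA_K)\bigr)_{\tors}.
\]
\end{theorem}

The theorem follows by homological algebra from the equalities
\begin{equation}\label{eq:goal}
  \Crys_1(A_K[n])=A(\Obar)[n]\qquad(n=p^m,\ m\geq1).
\end{equation}
A finite Galois module is 1-crystalline exactly when it is the generic fiber of
a finite flat $\OK$-group $H$. So the problem is to extend an inclusion
$H_K\subset A_K$ to a morphism $H\to A$. By a lemma of Grothendieck
\cite[5.9.2]{SGA7}, it is enough to do this on the identity component $H^\circ$.
For that step Kim and Marshall, following Ribet \cite[Lemma~6.2]{Ribet}, use
Raynaud's theorem \cite{Raynaud} that homomorphisms between generic fibers of
finite flat groups always extend. This requires the absolute ramification index
$e$ of $K$ to satisfy $e<p-1$.

Gunton removed the restriction by changing the method. Starting from the theory
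of degenerations and Raynaud's decomposition of 1-motives, he describes $A_K[n]$
by a finite flat group scheme with monodromy. He develops an exact generic fiber
functor for such objects, and he deduces a monodromy criterion for
1-crystallinity from Ozeki's Torsion Full Faithfulness Theorem \cite{Ozeki}. He
then reaches $\Phi$ through the cokernel of the monodromy pairing.

We show that the earlier method can be made to work for all $e$, so that none of
these tools is needed. Two observations take the place of Raynaud's theorem.
\begin{enumerate}
\item Only $H_K$ is given, and we may choose $H$. Passing to the closure of a
graph, we can make any one homomorphism to the generic fiber of a finite flat
group extend. We apply this to the quotient of $A_K[n]$ by its toric part.
\item Dividing by the toric part loses nothing. A homomorphism between generic
fibers of finite flat groups extends as soon as it extends modulo a subgroup of
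multiplicative type. This is the Cartier dual of Grothendieck's lemma, taken
with a finite target.
\end{enumerate}
The resulting proof of \eqref{eq:goal} consists of Section~\ref{sec:ext} and
Theorem~\ref{thm:torsion}.

Besides standard facts on group schemes and N\'eron models, we quote three
results. Grothendieck's orthogonality theorem and Tate's theorem on
homomorphisms of $p$-divisible groups provide the finite flat group used in (1).
The equivalence of 1-crystallinity with finite flatness
(Theorem~\ref{thm:flat}) converts the statement into one about group schemes.
That equivalence is also quoted in \cite{Gunton}, whose introduction explains
that it carries the argument of \cite{KM} only as far as $e<p-1$.

The plan of the proof, the equality \eqref{eq:goal} for small ramification, and
the homological algebra are due to Kim and Marshall. Comparing models by
schematic closure and Cartier duality is a technique of Raynaud
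\cite[\S2]{Raynaud}. Our contribution is the use of (1) and (2) to remove the
bound on $e$. We also note in Remark~\ref{rem:additive} that semistability
cannot be dropped from Theorem~\ref{thm:main}, a point left open in
\cite{Gunton}.

\subsection{Notation}
Throughout, $n$ is a power of $p$ and group schemes are commutative. A
\emph{finite flat group} is a finite flat $\OK$-group scheme $H$ of $p$-power
order. We write $H^\circ$ for its identity component and $H^*$ for its Cartier
dual. Thus $H/H^\circ$ is \'etale, and $H$ is of multiplicative type if and only
if $H^*$ is \'etale. We identify $H_K$ with the $\Gamma_K$-module
$H(\Kbar)=H(\Obar)$, and we call $H$ a \emph{model} of that module. The
schematic closure in $H$ of a submodule of $H_K$ is a finite flat subgroup
\cite[2.1]{Raynaud}. Consequently, the class of modules having a model is closed
under subquotients and finite direct sums. A morphism of generic fibers
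\emph{extends} if it is induced by a morphism over $\OK$.

\subsection{Example: Tate curves}
The argument is easiest to see for the Tate curve $A_K$ with parameter $q$. Here
$A_K(\Kbar)=\Kbar^\times/q^{\Z}$, and there is an exact sequence
\[
  0\longto\mu_{n,K}\longto A_K[n]\longto\Z/n\Z\longto0
\]
in which the class of an $n$-th root of $q^j$ maps to $j$. Suppose that a
submodule $M\subset A_K[n]$ has a model. By (1), it has a model $H$ for which
$M\to\Z/n\Z$ extends to a homomorphism from $H$ to the constant group. This
homomorphism kills $H^\circ$, so $H^\circ_K\subset\mu_{n,K}$. The last inclusion
is a $K$-point of the finite scheme $(H^\circ)^*$, hence an $\OK$-point. It
therefore extends to $H^\circ\to\mu_n\subset A$, and Grothendieck's lemma gives
$H\to A$. Thus $\Crys_1(A_K[n])$ consists of the integral points, namely those
for which $n$ divides the normalized valuation of $q^j$.

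\section{Finite parts and orthogonality}

The material of this section is classical. Assume that $A_K$ is semistable, and
let $A^\circ\subset A$ be the open subgroup scheme with connected fibers, so
that $\Phi=A(\overline\kappa)/A^\circ(\overline\kappa)$.

\subsection{Integral torsion points}
Multiplication by $n$ is flat and quasi-finite on $A$, and it is surjective on
$A^\circ$ (\cite[2.2.1]{SGA7}, \cite[7.3]{BLR}). A quasi-finite separated scheme
$X$ over a henselian discrete valuation ring is the disjoint union of a finite
scheme $X^{\fp}$, its \emph{finite part}, and a scheme with empty special fiber.
We obtain finite flat groups $A[n]^{\fp}$ and $A^\circ[n]^{\fp}$, which are
models of $A(\Obar)[n]$ and $A^\circ(\Obar)[n]$ respectively.

\begin{lemma}\label{lem:phi}
The group $A^\circ(\Obar)$ is $p$-divisible, and reduction gives an exact
sequence of $\Gamma_K$-modules
\[
  0\longto A^\circ(\Obar)[n]\longto A(\Obar)[n]\longto\Phi[n]\longto0.
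\]
\end{lemma}

\begin{proof}
Let $x\in A^\circ(\sO_{K'})$ with $K'/K$ finite. The fiber over $x$ of
$n\colon A^\circ\to A^\circ$ is flat, quasi-finite and separated over
$\sO_{K'}$, and its special fiber is nonempty. Its finite part is then nonempty
and finite flat, and so has an $\Obar$-point. This proves divisibility. The
reduction map $A(\Obar)\to\Phi$ has kernel $A^\circ(\Obar)$, and it is
surjective by smoothness and Hensel's lemma. Now apply the snake lemma to
multiplication by $n$.
\end{proof}

\subsection{The quotient by the toric part}
The groups $G[n]:=A^\circ[n]^{\fp}$ form a $p$-divisible group $G$ over $\OK$.
The $p$-divisible group of the maximal torus of $A^\circ_\kappa$ lifts to a
$p$-divisible subgroup $S\subset G$ of multiplicative type, the \emph{toric
part} \cite[5.1]{SGA7}. With $B:=G/S$ we have exact sequences of finite flat
groups
\begin{equation}\label{eq:SGB}
  0\longto S[n]\longto G[n]\longto B[n]\longto0.
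\end{equation}
The Tate modules $T_pS\subset T_pG$ are $\Zp$-direct summands of $T_pA_K$. The
dual abelian variety $A'_K$ is also semistable, and it gives rise in the same
way to $S'$, $G'$ and $B'$.

\begin{theorem}[{Grothendieck's orthogonality theorem \cite[5.2]{SGA7}}]
\label{thm:orth}
Under the perfect Weil pairing $T_pA_K\times T_pA'_K\to\Zp(1)$, the annihilator
of $T_pG'$ is $T_pS$, and the annihilator of $T_pG$ is $T_pS'$.
\end{theorem}

\begin{corollary}\label{cor:Q}
The module $A_K[n]/S[n]_K$ has a model $Q$ such that the inclusion
\[
  B[n]_K=G[n]_K/S[n]_K\subset A_K[n]/S[n]_K=Q_K
\]
extends to an open and closed immersion $B[n]\hookrightarrow Q$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:orth}, the Weil pairing identifies the inclusion
$T_pB\subset T_pA_K/T_pS$ with the inclusion
\[
  \Hom(T_pB',\Zp(1))\subset\Hom(T_pG',\Zp(1)).
\]
Reducing modulo $n$, we see that $Q:=G'[n]^*$ is a model of $A_K[n]/S[n]_K$.
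Tate's theorem \cite[Theorem~4]{Tate} says that $T_p$ is fully faithful on
$p$-divisible groups over $\OK$. So the isomorphism
$T_pB\simeq\Hom(T_pB',\Zp(1))$ comes from an isomorphism of $B$ with the dual of
$B'$, which gives $B[n]\simeq B'[n]^*$. Finally, $B'[n]^*$ is open and closed in
$Q$, since it is the kernel of the map from $Q$ to the \'etale group $S'[n]^*$.
\end{proof}

\section{Maximal 1-crystalline submodules and their derived functors}
\label{sec:crys}

We recall the definitions used in \cite{KM,Gunton}, together with the formal
part of the argument.

\subsection{Torsion 1-crystalline modules}
We give the cyclotomic character Hodge--Tate weight $1$.

\begin{definition}
A finite $\Zp[\Gamma_K]$-module is \emph{1-crystalline} if it is a quotient of a
$\Gamma_K$-stable lattice in a crystalline representation with Hodge--Tate
weights in $[0,1]$. For a discrete torsion $\Zp[\Gamma_K]$-module $W$, let
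$\Crys_1(W)$ be the sum of its finite 1-crystalline submodules.
\end{definition}

Subquotients and finite direct sums of 1-crystalline modules are 1-crystalline.
Hence every finite submodule of $\Crys_1(W)$ is 1-crystalline, and $\Crys_1$ is
a left exact functor that commutes with increasing unions.

\begin{theorem}[Fontaine; Raynaud; Kisin]\label{thm:flat}
A finite $\Zp[\Gamma_K]$-module is 1-crystalline if and only if it has a model.
\end{theorem}

\begin{remark}
The crystalline representations with weights in $[0,1]$ are exactly the rational
Tate modules of $p$-divisible groups over $\OK$, by \cite[\S6]{Fontaine} and
\cite[Theorem~0.3]{Kisin}; see also \cite{WKim} for $p=2$. So a 1-crystalline
module is a subquotient of the $n$-torsion of such a group for some $n$, and it
has a model. Conversely, every finite flat group is the kernel of an isogeny of
$p$-divisible groups \cite[3.1.1]{BBM}.
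\end{remark}

\subsection{Continuous derived functors}
The category of discrete torsion $\Zp[\Gamma_K]$-modules has enough injectives.
So does the category of inverse systems $\mathbf M=(M_m)_{m\geq1}$ of such
modules \cite[1.1]{Jannsen}. On the latter, consider the left exact functor
\[
  F(\mathbf M)=\varprojlim_m\Crys_1(M_m),
\]
with values in $\Zp[\Gamma_K]$-modules.

\begin{definition}
Let $L$ be a finite free $\Zp$-module with a continuous action of $\Gamma_K$,
and put $W=L\otimes\Qp/\Zp$. Let $\mathbf T$ be the system $(W[p^m])_m$, with
multiplication by $p$ as transition maps. Then $\Crys_1(L):=F(\mathbf T)$ and
$R^1\Crys_1(L):=R^1F(\mathbf T)$.
\end{definition}

\begin{proposition}[cf.\ \cite{KM}]\label{prop:derived}
Let $C=\Crys_1(W)$, and let $C_{\dv}$ be its maximal divisible subgroup. There
is a canonical isomorphism of $\Zp[\Gamma_K]$-modules
\[
  C/C_{\dv}\simeq\bigl(R^1\Crys_1(L)\bigr)_{\tors}.
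\]
\end{proposition}

\begin{proof}
Let $\mathbf V$ and $\mathbf W$ be the systems with every term equal to $W$ and
with transition maps $p$ and $1$ respectively. Multiplication by $p^m$ on the
$m$-th term is a surjection $\mathbf V\to\mathbf W$ with kernel $\mathbf T$.
This gives an exact sequence
\[
  F(\mathbf V)\longto C\longto R^1\Crys_1(L)\longto R^1F(\mathbf V).
\]
The image of the first map consists of the elements that have a compatible
system of $p$-power division points in $C$. It is therefore $C_{\dv}$. Since
$C$ is torsion, it remains to prove that $p$ is injective on $R^1F(\mathbf V)$.

The map $p\colon\mathbf V\to\mathbf V$ is surjective. Its kernel $\mathbf N$ has
terms $W[p]$ and zero transition maps. It suffices to show that
$R^1F(\mathbf N)=0$. Embed $W[p]$ in an injective module $I$, and let
$J_m=I^{\oplus m}$, with transition maps forgetting the last coordinate. The
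system $\mathbf J$ is injective, because
$\Hom(\mathbf M,\mathbf J)=\prod_m\Hom(M_m,I)$. Embed $\mathbf N$ in $\mathbf J$
through the last coordinates. The transition maps of $\mathbf J$ then induce
maps $s_m\colon J_{m+1}/N_{m+1}\to J_m$, and any
$(x_m)_m\in F(\mathbf J/\mathbf N)$ lifts to
$(s_m(x_{m+1}))_m\in F(\mathbf J)$. Hence $R^1F(\mathbf N)=0$.
\end{proof}

\section{Finite flat group schemes and extension of homomorphisms}
\label{sec:ext}

When the target is a N\'eron model, the next result is Grothendieck's lemma
\cite[5.9.2]{SGA7}, in the form used in \cite{Ribet,KM}. We need it for finite
targets too, and we prove both cases together.

\begin{lemma}\label{lem:extend}
Let $H$ be a finite flat group. Let $X$ be either a finite flat group or the
N\'eron model of an abelian variety over $K$. If the restriction of a
homomorphism $f\colon H_K\to X_K$ to $H^\circ_K$ extends to a homomorphism
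$g\colon H^\circ\to X$, then $f$ extends to a homomorphism $H\to X$.
\end{lemma}

\begin{proof}
A morphism from a flat $\OK$-scheme to a separated one is determined by its
generic fiber. So any extension of $f$ is a homomorphism, and by faithfully flat
descent it suffices to construct one over the valuation ring $R$ of the maximal
unramified extension $\Kur$. Over $R$ the group $H/H^\circ$ is constant, so
$H_R$ is a disjoint union of $H^\circ_R$-torsors. We extend $f$ over each such
torsor $Z$.

Let $P$ be the fppf sheaf over $R$ of morphisms $\phi\colon Z\to X_R$ satisfying
\[
  \phi(z+h)=\phi(z)+g(h)\qquad(z\in Z,\ h\in H^\circ).
\]
The restriction of $f$ is a point of $P(\Kur)$, so it is enough to show that
$P(R)=P(\Kur)$. The group $X_R$ acts on $P$ by translating values, and wherever
$Z$ has a section, evaluation at that section identifies $P$ with $X$. Thus $P$
is an $X_R$-torsor, trivialized by the finite flat cover $Z\to\Spec R$. As $X$
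is quasi-projective \cite[6.4/1]{BLR}, descent along this cover is effective
\cite[VIII, 7.7]{SGA1}, and $P$ is a scheme.

If $X$ is finite, then $P$ is finite over $R$, whence $P(R)=P(\Kur)$. If $X$ is
a N\'eron model, then $P$ is smooth and surjective over the strictly henselian
ring $R$, so it has a section. Then $P\simeq X_R$, and $X(R)=X(\Kur)$ by the
N\'eron mapping property.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $0\to X_1\to X_2\to X_3\to0$ be an exact sequence of finite flat groups with
$X_1$ of multiplicative type, and let $H$ be a finite flat group. A homomorphism
$f\colon H_K\to X_{2,K}$ extends to $H\to X_2$ if its composite with
$X_{2,K}\to X_{3,K}$ extends to $H\to X_3$.
\end{corollary}

\begin{proof}
By hypothesis, the Cartier dual $f^*\colon X_{2,K}^*\to H_K^*$ extends over the
subgroup $X_3^*\subset X_2^*$. This subgroup contains $(X_2^*)^\circ$, because
the quotient $X_1^*$ is \'etale. By Lemma~\ref{lem:extend}, $f^*$ extends to
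$X_2^*\to H^*$. The dual of this homomorphism extends $f$.
\end{proof}

\section{Results on N\'eron models}

Let $A_K$ be semistable, and let $S$, $G$ and $B$ be as in \eqref{eq:SGB}.

\subsection{Integrality of 1-crystalline torsion}

\begin{theorem}\label{thm:torsion}
Every submodule $M\subset A_K[n]$ that has a model has a model $H$ for which the
inclusion $M\subset A_K$ extends to a homomorphism $H\to A$. Consequently
\[
  \Crys_1(A_K[n])=A(\Obar)[n].
\]
\end{theorem}

\begin{proof}
Let $H_1$ be any model of $M$, and let $Q$ be as in Corollary~\ref{cor:Q}.
Define $H$ to be the schematic closure in $H_1\times Q$ of the graph of the
natural map
\[
  M\longto A_K[n]/S[n]_K=Q_K.
\]
Then $H$ is a model of $M$, and the second projection $H\to Q$ extends this map.
As $B[n]$ is open and closed in $Q$, the projection carries $H^\circ$ into
$B[n]$. It follows that $H^\circ_K\subset G[n]_K$, and that the composite
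$H^\circ_K\to G[n]_K\to B[n]_K$ extends. By Corollary~\ref{cor:dual}, applied to
\eqref{eq:SGB}, the inclusion $H^\circ_K\subset G[n]_K$ extends to a
homomorphism $H^\circ\to G[n]\subset A$. By Lemma~\ref{lem:extend}, applied to
$X=A$, the inclusion $M\subset A_K$ extends to $H\to A$.

In particular, $M=H(\Obar)$ lies in $A(\Obar)[n]$. Since $A(\Obar)[n]$ itself
has the model $A[n]^{\fp}$, it is the largest submodule of $A_K[n]$ that has a
model. By Theorem~\ref{thm:flat}, it equals $\Crys_1(A_K[n])$.
\end{proof}

\subsection{The component group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=T_pA_K$ in Proposition~\ref{prop:derived}, so that $W=A_K[p^\infty]$.
Theorem~\ref{thm:torsion} gives $C=A(\Obar)[p^\infty]$. By Lemma~\ref{lem:phi},
reduction maps $C$ onto the finite group $\Phi[p^\infty]$, and its kernel
$A^\circ(\Obar)[p^\infty]$ is divisible. This kernel is therefore $C_{\dv}$, and
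\[
  \Phi[p^\infty]\;\xleftarrow{\ \sim\ }\;C/C_{\dv}\;
  \xrightarrow{\ \sim\ }\;\bigl(R^1\Crys_1(T_pA_K)\bigr)_{\tors}.
\]
The left arrow is reduction and the right arrow is a connecting homomorphism.
Both are $\Gamma_K$-equivariant and involve no choices. The modules are
unramified because inertia acts trivially on $\Phi$.
\end{proof}

We also recover the formulas of \cite{Gunton} for the Tate module and for finite
level. There $T_pG$ appears as the Tate module of the Raynaud extension.

\begin{corollary}
We have $\Crys_1(T_pA_K)=T_pG$, and reduction induces isomorphisms
\[
  \frac{\Crys_1(T_pA_K\otimes\Z/n\Z)}{\Crys_1(T_pA_K)\otimes\Z/n\Z}
  \simeq\Phi[n].
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:phi} and Theorem~\ref{thm:torsion} give exact sequences
\[
  0\longto G[n]_K\longto\Crys_1(A_K[n])\longto\Phi[n]\longto0.
\]
As $\Phi$ is finite, $T_p\Phi=0$, and the first claim follows on passing to the
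inverse limit. The second then follows from $T_pG\otimes\Z/n\Z=G[n]_K$.
\end{proof}

\begin{remark}\label{rem:additive}
Theorem~\ref{thm:main} fails without semistability. Take $p=3$ and $K=\Q_3$, let
$\omega$ be the ramified quadratic character by which $\Gamma_K$ acts on
$\mu_3$, and let $E$ be the twist of a Tate curve by $\omega$. Then $E$ has
Kodaira type $\mathrm I_\nu^*$. Its component group has order $4$, and so has
trivial $3$-part. On the other hand, $C=\Crys_1(E[3^\infty])$ contains the
trivial module $\mu_3\otimes\omega\simeq\Z/3\Z$. Suppose that $C$ is divisible.
Since every $C[3^m]$ has a model, $C$ comes from a $3$-divisible group over
$\Z_3$ by \cite[2.3.1]{Raynaud}. Then $T_3E\otimes\Q_3$ has a nonzero
crystalline subrepresentation. This is impossible, because neither of its
constituents $\omega$ and $\omega(1)$ is crystalline. So $C\neq C_{\dv}$, and
$(R^1\Crys_1(T_3E))_{\tors}\neq0$ by Proposition~\ref{prop:derived}.
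\end{remark}

\end{document}
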